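\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem \ref{thm:spheres}}
\newtheorem*{theorem2}{Theorem \ref{thm:gap}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\id}{I}

\numberwithin{equation}{section}

\begin{document}

\title[Pmc surfaces and the height function]
{Surfaces with parallel mean curvature in $\mathbb{S}^n\times\mathbb{R}$ and $\mathbb{H}^n\times\mathbb{R}$ via the height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, under weaker hypotheses, of two rigidity theorems of Fetcu and Rosenberg for surfaces with parallel mean curvature vector (pmc surfaces) in $M^n(c)\times\mathbb{R}$, where $M^n(c)$ is a space form. In place of their Simons type equation, we use the height function to show that these surfaces lie in a slice, and then we identify them directly.
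\end{abstract}

\maketitle

\section{Introduction}

In 1951, H. Hopf attached a holomorphic quadratic differential to every surface of constant mean curvature (cmc surface) in $\mathbb{R}^3$ and deduced that cmc spheres are round (see \cite{HH}). Fifteen years later, T. Klotz and R. Osserman used this differential to determine the complete cmc surfaces whose Gaussian curvature does not change sign (see \cite{KO}). Their theorem was carried over to $\mathbb{S}^3$ by D. A. Hoffman in \cite{DH}, while S.-T. Yau described in \cite{Y} the surfaces with parallel mean curvature vector (pmc surfaces) in all space forms $M^n(c)$.

Hopf's method reached the products $M^2(c)\times\mathbb{R}$ with the work \cite{AR} of U. Abresch and H. Rosenberg, whose differential was extended to pmc surfaces in $M^n(c)\times\mathbb{R}$ by H. Alencar, M. do Carmo and R. Tribuzy in \cite{AdCT1,AdCT}. Complete surfaces with non-negative Gaussian curvature in these products were studied in \cite{AdCT,ER,FR1}, and gap theorems were derived from Simons type equations in \cite{B,FR2} and, very recently, for hypersurfaces, in \cite{ABR}.

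In \cite{FR}, D. Fetcu and H. Rosenberg obtained a Simons type equation for pmc surfaces in $M^3(c)\times\mathbb{R}$. The main results of that paper are a characterization of certain pmc spheres and a gap theorem for complete pmc surfaces (Theorems 5.2 and 5.3 in the arXiv version).

Our purpose is to give simpler proofs of both, in the following stronger form. Here $H$ is the mean curvature vector, $\phi$ is the traceless part of the second fundamental form $\sigma$, and $T$ is the tangent part of the unit vertical field. A slice $M^n(c)\times\{t\}$ is identified with $M^n(c)$.

\begin{theorem1}
Consider a pmc $2$-sphere $\Sigma^2$ immersed in $M^n(c)\times\mathbb{R}$, $c\neq0$, and suppose that at each of its points
\begin{enumerate}
\item $T=0$ or $|T|^2\geq\frac23$, when $c<0$;
\item $|\phi|^2\leq c(2-3|T|^2)$, when $c>0$.
\end{enumerate}
Then $\Sigma^2$ lies in a slice $M^n(c)$. It is minimal in a totally umbilical hypersurface of $M^n(c)$ if $H\neq0$, and minimal in $M^n(c)$ if $H=0$.
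\end{theorem1}

\begin{theorem2}
Consider a complete non-minimal pmc surface $\Sigma^2$ immersed in $M^3(c)\times\mathbb{R}$, $c>0$, and suppose that at each of its points
\begin{enumerate}
\item[i)] $|\phi|^2\leq2|H|^2+2c-\frac{5c}{2}|T|^2$;
\item[ii)] $T=0$ or $|T|^2>\frac23$.
\end{enumerate}
Then $\Sigma^2$ lies in a slice $M^3(c)$, where it is either a round sphere, with $\phi=0$, or a torus $\mathbb{S}^1(r)\times\mathbb{S}^1(\sqrt{1/c-r^2})$, $r^2\neq\frac1{2c}$, with $|\phi|^2=2|H|^2+2c$.
\end{theorem2}

In \cite{FR}, the first theorem assumes, for both signs of $c$, the bound $|\sigma|^2\leq c(2-3|T|^2)$, where $|\sigma|^2=|\phi|^2+2|H|^2$. Its conclusion also allows a standard sphere in $M^3(c)$, an alternative we do not need; for the case $H=0$, see Remark \ref{rem:minimal}. The second theorem assumes, in addition, that $|H|^2\geq c|T|^2(1-|T|^2)/(3|T|^2-2)$ when $|T|^2>\frac23$.

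The main simplification is the observation that the case $|T|^2>\frac23$ of the gap theorem never occurs. Such a surface would be compact by the Bonnet--Myers Theorem, and $T$ would vanish at its highest point. This removes the Simons type equation and the reduction of codimension used in \cite{FR}. The highest point also settles the first theorem when $c<0$. When $c>0$ we keep the idea, from \cite{FR}, of combining the holomorphic differential with Bochner's formula for the height function. Using that formula in Lichnerowicz's integrated form, we need neither analyticity nor a discussion of the equality case.

Getting compactness from a pinching condition is a standard device (see, for instance, \cite{ABR}). Lemma \ref{l:Q} and the two results of Section \ref{s:slice} are known, and we credit them where they appear. We prove them as well, so that no result of \cite{FR} and no classification of cmc or pmc surfaces is assumed.

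\section{Preliminaries}

Throughout, surfaces are connected and without boundary, and $M^n(c)$ is the complete simply-connected space of constant curvature $c\neq0$. Let $\xi$ be the unit parallel field on $M^n(c)\times\mathbb{R}$ tangent to $\mathbb{R}$, and write $X^*=X-\langle X,\xi\rangle\xi$. The curvature tensor of the product is
$$
\bar R(X,Y)W=c\{\langle Y^*,W^*\rangle X^*-\langle X^*,W^*\rangle Y^*\}.
$$

Along an immersed surface $\Sigma^2$, we split $\xi=T+N$ into its tangent and normal parts. We set $H=\frac12\trace\sigma$ and $\phi=\sigma-\langle\cdot,\cdot\rangle H$, and define the shape operator by $\langle A_VX,Y\rangle=\langle\sigma(X,Y),V\rangle$. If $K$ is the Gaussian curvature, the equations of Gauss and Codazzi read
\begin{equation}\label{eq:Gauss}
2K=2c(1-|T|^2)+2|H|^2-|\phi|^2,
\end{equation}
\begin{equation}\label{eq:Codazzi}
(\nabla_X\sigma)(Y,W)-(\nabla_Y\sigma)(X,W)=c\{\langle X,W\rangle\langle Y,T\rangle-\langle Y,W\rangle\langle X,T\rangle\}N.
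\end{equation}

\begin{definition}
We say that $\Sigma^2$ is a \textit{pmc surface} when $\nabla^\perp H=0$, where $\nabla^\perp$ is the normal connection. In this case $|H|$ is constant.
\end{definition}

The \textit{height function} $h$ is the restriction to $\Sigma^2$ of the projection onto $\mathbb{R}$. Since $\xi$ is parallel, on a pmc surface we have
\begin{equation}\label{eq:h}
\nabla h=T,\qquad\Delta h=2\langle H,\xi\rangle,\qquad\nabla\Delta h=-2A_HT.
\end{equation}
In particular, $\Sigma^2$ lies in a slice exactly when $T\equiv0$. Slices are totally geodesic, so $\sigma$ and $H$ may then be computed in $M^n(c)$.

We shall rely on the following four classical facts.

\begin{theorem}\label{t:classical}
Let $\Sigma^2$ be a complete Riemannian surface.
\begin{enumerate}
\item[(a)] \textnormal{(Bonnet--Myers, see \cite{P})} If $\inf K>0$, then $\Sigma^2$ is compact.
\item[(b)] \textnormal{(Bochner--Lichnerowicz, see \cite{P})} If $\Sigma^2$ is compact and $f$ is smooth, then
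$$
\int_{\Sigma^2}K|\nabla f|^2=\int_{\Sigma^2}\big((\Delta f)^2-|\nabla^2f|^2\big)\leq\frac12\int_{\Sigma^2}(\Delta f)^2.
$$
\item[(c)] \textnormal{(See \cite{HH})} If $\Sigma^2$ is a $2$-sphere, every holomorphic quadratic differential on it is zero.
\item[(d)] \textnormal{(Huber, \cite{H})} If $\Sigma^2$ is orientable and $K\geq0$, every bounded subharmonic function on it is constant.
\end{enumerate}
\end{theorem}

\section{An integral formula for pmc spheres in $M^n(c)\times\mathbb{R}$}

Let $\Sigma^2$ be a pmc surface. Take a conformal coordinate $z=u+iv$, in which the metric is $\rho|dz|^2$, put $Z=\partial_z$, and extend all tensors complex linearly. Then $\langle Z,Z\rangle=0$, $\langle Z,\bar Z\rangle=\rho/2$ and $\nabla_{\bar Z}Z=0$. A real symmetric bilinear form $B$, with traceless part $B_0$, satisfies
\begin{equation}\label{eq:B}
B(Z,\bar Z)=\frac\rho4\trace B,\qquad|B(Z,Z)|^2=\frac{\rho^2}{8}|B_0|^2.
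\end{equation}

The first of these identities gives $(\nabla_Z\sigma)(\bar Z,Z)=\frac\rho2\nabla^\perp_ZH=0$. Hence \eqref{eq:Codazzi}, with $X=\bar Z$ and $Y=W=Z$, becomes $\nabla^\perp_{\bar Z}(\sigma(Z,Z))=\frac{c\rho}{2}h_zN$. As $H$ is parallel and $h_{z\bar z}=\frac\rho4\Delta h=\frac\rho2\langle H,N\rangle$, we obtain
$$
\partial_{\bar z}\langle\sigma(Z,Z),H\rangle=c\,h_zh_{z\bar z}=\frac c2\,\partial_{\bar z}(h_z^2).
$$
This proves the following

\begin{lemma}[\cite{AR,AdCT1,AdCT}]\label{l:Q}
Let $Q=2\langle\sigma,H\rangle-c\,dh\otimes dh$ and $q=Q(Z,Z)$. On a pmc surface, the quadratic differential $q\,dz^2$ is holomorphic.
\end{lemma}

Suppose now that $\Sigma^2$ is a sphere. Then $q=0$ by Theorem \ref{t:classical}(c), so $Q_0=0$ by \eqref{eq:B}. Since $\trace Q=4|H|^2-c|T|^2$, this means that
\begin{equation}\label{eq:AH}
2A_HX=c\langle X,T\rangle T+\Big(2|H|^2-\frac c2|T|^2\Big)X.
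\end{equation}
Taking $X=T$ and using \eqref{eq:h}, we find $\nabla\Delta h=-\mu T$, with $\mu=2|H|^2+\frac c2|T|^2$. Theorem \ref{t:classical}(b) and an integration by parts give
$$
\int_{\Sigma^2}2K|T|^2\leq\int_{\Sigma^2}(\Delta h)^2=-\int_{\Sigma^2}\langle\nabla\Delta h,\nabla h\rangle=\int_{\Sigma^2}\mu|T|^2.
$$
Substituting $2K$ from \eqref{eq:Gauss}, we arrive at

\begin{proposition}\label{p:integral}
Every pmc $2$-sphere in $M^n(c)\times\mathbb{R}$ satisfies \eqref{eq:AH} and
\begin{equation}\label{eq:integral}
\int_{\Sigma^2}\Big\{c\Big(2-\frac52|T|^2\Big)-|\phi|^2\Big\}|T|^2\leq0.
\end{equation}
\end{proposition}

\section{Pmc surfaces lying in a slice}\label{s:slice}

In this section we view $M^n(c)$ as the quadric $\langle y,y\rangle=1/c$ in Euclidean $\mathbb{R}^{n+1}$ if $c>0$, and as one sheet of this quadric in Lorentzian $\mathbb{R}^{n+1}$ if $c<0$. We write $x$ for the position vector of the surface. The first result is classical; it is the easy case of the classification in \cite{Y}.

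\begin{lemma}\label{l:umbilical}
A non-minimal pmc surface in $M^n(c)$ with $A_H=|H|^2\id$ is minimal in a totally umbilical hypersurface of $M^n(c)$, cut out by an affine hyperplane.
\end{lemma}

\begin{proof}
As a map into $\mathbb{R}^{n+1}$, the field $H$ satisfies $dH=-|H|^2dx$, so $a=H+|H|^2x$ is a constant vector. Thus the surface lies in
$$
S=\{y\in M^n(c):\langle a,y\rangle=|H|^2/c\}.
$$
At a point $y\in S$, the gradient of $\langle a,\cdot\rangle$ on $M^n(c)$ is $V=a-|H|^2y$, and $\langle V,V\rangle=|H|^2>0$. Hence $S$ is a hypersurface with normal field $V$, and it is totally umbilical because $dV=-|H|^2dy$. Along the surface, $H=V$ is normal to $S$, so the surface is minimal in $S$.
\end{proof}

The next result is due to Hoffman \cite{DH}, and the subharmonicity argument in its proof goes back to Klotz and Osserman \cite{KO} (see also \cite{ER}).

\begin{proposition}\label{p:S3}
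A complete non-minimal cmc surface $\Sigma^2$ in $M^3(c)$, $c>0$, with $K\geq0$ is either a round sphere, with $\phi=0$, or a torus $\mathbb{S}^1(r)\times\mathbb{S}^1(\sqrt{1/c-r^2})$, $r^2\neq\frac1{2c}$, with $|\phi|^2=2|H|^2+2c$.
\end{proposition}

\begin{proof}
The unit normal $\nu=H/|H|$ orients $\Sigma^2$. By \eqref{eq:Gauss}, the smooth function $w=|\phi|^2=2|H|^2+2c-2K$ is bounded. Since $h$ is constant, \eqref{eq:B} gives $|q|^2=\frac12|H|^2\rho^2w$. Where $w>0$, the function $\log|q|$ is harmonic by Lemma \ref{l:Q}, so $\Delta\log w=-2\Delta\log\rho=4K$. Therefore
$$
\Delta w\geq4Kw\geq0.
$$
This also holds at the zeros of $w$, which are minima. By Theorem \ref{t:classical}(d), $w$ is constant, and then $Kw=0$.

\textbf{\underline{Case I: $w=0$.}} By Lemma \ref{l:umbilical}, $x$ is a local isometry into a round $2$-sphere. As $\Sigma^2$ is complete, $x$ is a covering of this sphere, and hence an isometry.

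\textbf{\underline{Case II: $w>0$.}} Now $K=0$ and $w=2|H|^2+2c$. We lift $x$ to the universal cover, which is the Euclidean plane, with $\rho=1$. The holomorphic function $q$ has constant modulus, so it is constant, and after rotating the coordinates it is real. Thus $A_\nu$ is a constant diagonal matrix:
$$
\nu_u=-k_1x_u,\qquad\nu_v=-k_2x_v,\qquad k_1k_2=-c,\qquad k_1+k_2=2|H|.
$$
In particular $k_1\neq k_2$, and we can write $x=\alpha+\beta$, with
$$
\alpha=\frac{\nu+k_2x}{k_2-k_1},\qquad\beta=\frac{\nu+k_1x}{k_1-k_2}.
$$
Then $\alpha_v=\beta_u=0$, $\alpha_u=x_u$ and $\beta_v=x_v$, so $\alpha(u)$ and $\beta(v)$ are unit speed curves defined on $\mathbb{R}$. Moreover, for all $u$ and $v$,
$$
\langle\alpha(u),\beta(v)\rangle=0,\qquad|\alpha|^2=\frac{1+k_2^2/c}{(k_1-k_2)^2},\qquad|\beta|^2=\frac{1+k_1^2/c}{(k_1-k_2)^2}.
$$
The linear spans of the two curves are orthogonal subspaces of $\mathbb{R}^4$. Each has dimension at least $2$, because a unit speed curve of constant norm does not lie on a line. So both are planes, and $\alpha$ and $\beta$ run through full circles in them, of radii $r=|\alpha|$ and $\sqrt{1/c-r^2}$. These radii are different, since $k_1^2\neq k_2^2$.
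\end{proof}

\section{The sphere theorem and the gap theorem}

It remains to show that the surfaces in our two theorems lie in slices. We start with an elementary observation.

\begin{lemma}\label{l:top}
If $\Sigma^2$ is compact and, at each point, $T=0$ or $|T|^2\geq\frac23$, then $T\equiv0$.
\end{lemma}

\begin{proof}
The field $T=\nabla h$ vanishes at a maximum of $h$. The continuous function $|T|^2$ omits the interval $(0,\frac23)$, so it vanishes on all of the connected surface $\Sigma^2$.
\end{proof}

\begin{theorem}\label{thm:spheres}
Consider a pmc $2$-sphere $\Sigma^2$ immersed in $M^n(c)\times\mathbb{R}$, $c\neq0$, and suppose that at each of its points
\begin{enumerate}
\item $T=0$ or $|T|^2\geq\frac23$, when $c<0$;
\item $|\phi|^2\leq c(2-3|T|^2)$, when $c>0$.
\end{enumerate}
Then $\Sigma^2$ lies in a slice $M^n(c)$. It is minimal in a totally umbilical hypersurface of $M^n(c)$ if $H\neq0$, and minimal in $M^n(c)$ if $H=0$.
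\end{theorem}

\begin{proof}
If $c<0$, then $T\equiv0$ by Lemma \ref{l:top}. If $c>0$, the integrand in \eqref{eq:integral} is at least $\frac c2|T|^4$, and again $T\equiv0$. So $\Sigma^2$ lies in a slice, and there is nothing more to prove when $H=0$. When $H\neq0$, equation \eqref{eq:AH} reads $A_H=|H|^2\id$, and Lemma \ref{l:umbilical} applies.
\end{proof}

\begin{remark}\label{rem:minimal}
The statement in \cite{FR} does not single out the case $H=0$, in which its conclusion has to be read as above. Indeed, the Veronese sphere in $\mathbb{S}^4$ is minimal and has $T=0$ and $|\sigma|^2=\frac43c$, so it satisfies the hypotheses. But its five coordinate functions are independent spherical harmonics of degree $2$. Hence it lies in no affine hyperplane of $\mathbb{R}^5$, and so in no totally umbilical hypersurface of $\mathbb{S}^4$.
\end{remark}

\begin{theorem}\label{thm:gap}
Consider a complete non-minimal pmc surface $\Sigma^2$ immersed in $M^3(c)\times\mathbb{R}$, $c>0$, and suppose that at each of its points
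\begin{enumerate}
\item[i)] $|\phi|^2\leq2|H|^2+2c-\frac{5c}{2}|T|^2$;
\item[ii)] $T=0$ or $|T|^2>\frac23$.
\end{enumerate}
Then $\Sigma^2$ lies in a slice $M^3(c)$, where it is either a round sphere, with $\phi=0$, or a torus $\mathbb{S}^1(r)\times\mathbb{S}^1(\sqrt{1/c-r^2})$, $r^2\neq\frac1{2c}$, with $|\phi|^2=2|H|^2+2c$.
\end{theorem}

\begin{proof}
By \eqref{eq:Gauss}, condition i) says that $K\geq\frac c4|T|^2$. By ii) and connectedness, either $T\equiv0$ or $|T|^2>\frac23$ everywhere. In the second case $K>\frac c6$, so $\Sigma^2$ is compact by Theorem \ref{t:classical}(a), and Lemma \ref{l:top} gives a contradiction. Therefore $\Sigma^2$ is a cmc surface in a slice, with $K\geq0$, and Proposition \ref{p:S3} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U.~Abresch and H.~Rosenberg, \textit{A Hopf differential for constant mean curvature surfaces in $\mathbb{S}^2\times\mathbb{R}$ and $\mathbb{H}^2\times\mathbb{R}$}, Acta Math. 193(2004), 141--174.

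\bibitem{ABR} H.~Alencar, M.~Batista and H.~Rosenberg, \textit{An Abresch--Rosenberg type tensor and a gap theorem for CMC hypersurfaces in $\mathbb{S}^n\times\mathbb{R}$ and $\mathbb{H}^n\times\mathbb{R}$}, preprint, 2026, arXiv:2610.14223.

\bibitem{AdCT1} H.~Alencar, M.~do Carmo and R.~Tribuzy, \textit{A theorem of Hopf and the Cauchy-Riemann inequality}, Comm. Anal. Geom. 15(2007), 283--298.

\bibitem{AdCT} H.~Alencar, M.~do Carmo and R.~Tribuzy, \textit{A Hopf theorem for ambient spaces of dimensions higher than three}, J. Differential Geometry 84(2010), 1--17.

\bibitem{B} M.~Batista, \textit{Simons type equation in $\mathbb{S}^2\times\mathbb{R}$ and $\mathbb{H}^2\times\mathbb{R}$ and applications}, Ann. Inst. Fourier 61(2011), 1299--1322.

\bibitem{ER} J.~M.~Espinar and H.~Rosenberg, \textit{Complete constant mean curvature surfaces in homogeneous spaces}, Comment. Math. Helv. 86(2011), 659--674.

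\bibitem{FR1} D.~Fetcu and H.~Rosenberg, \textit{A note on surfaces with parallel mean curvature}, C. R. Math. Acad. Sci. Paris 349(2011), 1195--1197.

\bibitem{FR} D.~Fetcu and H.~Rosenberg, \textit{Surfaces with parallel mean curvature in $\mathbb{S}^3\times\mathbb{R}$ and $\mathbb{H}^3\times\mathbb{R}$}, Michigan Math. J. 61(2012), 715--729, arXiv:1103.6254.

\bibitem{FR2} D.~Fetcu and H.~Rosenberg, \textit{On complete submanifolds with parallel mean curvature in product spaces}, Rev. Mat. Iberoam. 29(2013), 1283--1306.

\bibitem{DH} D.~A.~Hoffman, \textit{Surfaces of constant mean curvature in manifolds of constant curvature}, J. Differential Geometry 8(1973), 161--176.

\bibitem{HH} H.~Hopf, \textit{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer-Verlag, 1983.

\bibitem{H} A.~Huber, \textit{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32(1957), 13--72.

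\bibitem{KO} T.~Klotz and R.~Osserman, \textit{Complete surfaces in $E^3$ with constant mean curvature}, Comment. Math. Helv. 41(1966/67), 313--318.

\bibitem{P} P.~Petersen, \textit{Riemannian Geometry}, third edition, Graduate Texts in Math. 171, Springer, 2016.

\bibitem{Y} S.-T.~Yau, \textit{Submanifolds with constant mean curvature. I}, Amer. J. Math. 96(1974), 346--366.

\end{thebibliography}

\end{document}
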